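\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Growth Constants for Graphs of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the growth constant of the graphs of treewidth at most $k$ up to a factor of $1+o(1)$ as $k\to\infty$. It equals $(\kappa+o(1))k2^k$, where $\kappa\in(0.336,0.563)$ is a computable constant defined by counting the $0/1$ matrices that can be permuted into triangular form. The same formula holds for pathwidth and for unlabeled graphs. This closes the gap of order $\log k$ between the bounds of Baste, Noy, and Sau and answers a question of Allred and Ellingham. We close with some questions about $\kappa$ and about the shape of a typical graph of given treewidth.
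\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A \emph{$k$-tree} is a graph obtained from the complete graph $K_k$ by repeatedly adding a vertex whose neighborhood is a clique of size $k$, and a graph has \emph{treewidth} at most $k$ if it is a subgraph of a $k$-tree. These graphs are central to the theory of graph minors and to the design of graph algorithms \cite{Bo}. The maximal ones were counted in 1969 by Beineke and Pippert \cite{BP} and by Moon \cite{Mo}, who showed that there are $\binom nk(k(n-k)+1)^{n-k-2}$ different $k$-trees on $[n]=\{1,\ldots,n\}$. More recently, Castellv\'i, Drmota, Noy, and Requil\'e \cite{CDNR} asymptotically enumerated the chordal graphs of treewidth at most $k$.

The whole class is harder to count, because a graph may lie in a great many $k$-trees. Let $g_{n,k}$ be the number of graphs on $[n]$ of treewidth at most $k$, let $u_{n,k}$ be the number of their isomorphism classes, and let $p_{n,k}$ be the number of graphs on $[n]$ of pathwidth at most $k$. By a theorem of McDiarmid, Steger, and Welsh \cite{MSW}, the \emph{growth constant} $\gamma_k=\lim_{n\to\infty}(g_{n,k}/n!)^{1/n}$ exists. Cayley's formula gives $\gamma_1=e$, and Bodirsky, Gim\'enez, Kang, and Noy \cite{BGKN} found that $\gamma_2\approx9.07$. For general $k$, the best bounds that we know of are due to Baste, Noy, and Sau \cite{BNS}. They proved that for an absolute constant $c>0$ and all $k>1$,
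\[\left(c\,\frac{k2^kn}{\log k}\right)^n2^{-k(k+3)/2}k^{-2k-2}\le p_{n,k}\le g_{n,k}\le(k2^kn)^n2^{-k(k+1)/2}k^{-k}.\]
Thus $\gamma_k$ lies between a constant multiple of $k2^k/\log k$ and $ek2^k$. They left the gap open, and Allred and Ellingham also asked for close bounds in 2025.

\begin{quest}[\cite{BNS}, {\cite[Question 8.10]{AE}}]
\label{mainq}
How closely can the growth constants of the graphs of treewidth or pathwidth at most $k$ be bounded from above and below? In particular, can the factor $\log k$ be removed?
\end{quest}

We give bounds whose ratio tends to $1$.

\begin{thm}
\label{main}
There is a constant $\kappa$ with $0.336<\kappa<0.563$ and the following property. For every $\epsilon\in(0,\kappa)$, all sufficiently large $k$, and all $n\ge2k$,
\[\frac{2^{\binom k2}}{k!}\big((\kappa-\epsilon)k2^k\big)^{n-k}\le\frac{p_{n,k}}{n!}\le\frac{g_{n,k}}{n!}\le u_{n,k}\le\frac{2^{\binom k2}}{k!}\big((\kappa+\epsilon)k2^k\big)^{n-k}.\]
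In particular, $\gamma_k\sim\kappa k2^k$ as $k\to\infty$.
\end{thm}

So neither of the earlier bounds is sharp, and to first order it makes no difference whether we count by treewidth or by pathwidth, with labels or without. The constant $\kappa$ is the limit in Proposition \ref{fekete}. We show that it can be computed to any precision, but we have no closed form for it. At the cost of the sharp constant, we can also cover all values of $n$ and $k$.

\begin{thm}
\label{uniform}
For all $n\ge k\ge2$,
\[\left(\frac{k2^kn}{32e}\right)^n2^{-k(k+1)/2}k^{-2k}\le p_{n,k}\le g_{n,k}\le(2k2^kn)^n2^{-k(k+1)/2}k^{-2k}.\]
Moreover, $(k-1)2^{k-2}\le\gamma_k\le ek2^k$ for all $k\ge2$.
\end{thm}

The generating function setup of our upper bound echoes Ren's work on Stanley--Wilf limits for rooted labeled forests \cite{Re}. Ren combines the relation $F=e^T$ between the generating functions of forests and trees with a coefficientwise inequality obtained by adding a root. Feeding finitely many exact counts into this inequality produces comparison series whose radii of convergence tend to the true one. This yields lower bounds, and Ren explains that the parallel attempt at upper bounds, based on deleting a root, runs into negative coefficients. Graphs of bounded treewidth, once rooted at a clique, also satisfy $F=e^T$ and a root deletion inequality. We feed in the exact count for $b$ consecutive root deletions, in a way that keeps every coefficient nonnegative, and then let $b$ grow. The matching lower bound is built from the same $b$-step data. As in \cite{BNS}, we construct graphs along a path decomposition and bound the number of times that each graph is produced.

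Section \ref{def} fixes our terminology and recalls the standard facts that we need. Section \ref{growth} contains the proofs of Theorems \ref{main} and \ref{uniform} together with our estimates for $\kappa$. Section \ref{fut} lists some problems that remain.

\section{Definitions and Notations}
\label{def}

All graphs are finite and simple. We use the following standard facts about treewidth, for which we refer to \cite{Bo}.
\begin{itemize}
\item A graph with at least $k$ vertices has treewidth at most $k$ if and only if it is a spanning subgraph of a $k$-tree.
\item In a $k$-tree with more than $k$ vertices, every clique of size $k$ lies in a clique of size $k+1$.
\item A graph of treewidth at most $k$ has no $K_{k+2}$ minor.
\item Gluing two graphs of treewidth at most $k$ along a common clique gives a graph of treewidth at most $k$.
\end{itemize}

A graph has \emph{pathwidth} at most $k$ if there is a sequence of vertex sets of size at most $k+1$ such that each edge lies in one of the sets and the sets containing any given vertex form a nonempty interval. Such a graph has treewidth at most $k$. We will certify small pathwidth as follows.

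\begin{defn}
\label{sweep}
A \emph{sweep} of a graph consists of a set $B_0$ of $k$ vertices, an ordering $a_1,\ldots,a_N$ of the other vertices, and vertices $d_i\in B_{i-1}\cup\{a_i\}$, where $B_i=(B_{i-1}\cup\{a_i\})\setminus\{d_i\}$. We require that every edge not inside $B_0$ joins some $a_i$ to a vertex of $B_{i-1}$. We say that $a_i$ \emph{arrives} and $d_i$ \emph{departs} at step $i$.
\end{defn}

The sets $B_0$ and $B_{i-1}\cup\{a_i\}$ show that a graph with a sweep has pathwidth at most $k$. The next definition provides our analogues of forests and trees.

\begin{defn}
\label{bgraph}
Let $B$ and $V$ be disjoint sets with $|B|=k$. A \emph{$B$-graph on $V$} is a graph $H$ on $B\cup V$ that has no edges inside $B$ and that has treewidth at most $k$ after all edges inside $B$ are added. Its \emph{size} is $|V|$. We call it \emph{connected} if $H[V]$ is nonempty and connected. Isomorphisms of $B$-graphs must fix every vertex of $B$.
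\end{defn}

In a sweep, $d_i$ is not adjacent to $a_j$ when $j>i$. This leads to the following matrices.

\begin{defn}
\label{tri}
A square $0/1$ matrix is \emph{triangularizable} if its rows and its columns can be permuted, independently of each other, so that all entries strictly above the diagonal are $0$. Let $M_n$ be the number of triangularizable $n\times n$ matrices, and let
\[m_n=\frac{M_n}{(n!)^22^{\binom{n+1}2}}.\]
\end{defn}

For power series $P$ and $Q$, we write $P\preceq Q$ if each coefficient of $P$ is at most the corresponding coefficient of $Q$. We use the product and set constructions for generating functions as in \cite{FS}. All constants implied by $O(\cdot)$ are absolute and effective.

\section{Growth Constants for Treewidth and Pathwidth}
\label{growth}

Subsection \ref{upper} bounds the number of graphs of treewidth at most $k$ from above, and Subsection \ref{lower} bounds the number of graphs of pathwidth at most $k$ from below. In Subsection \ref{constant}, we estimate the constant at which the two bounds meet and finish the proof of Theorem \ref{main}. That constant is defined by the following observation.

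\begin{prop}
\label{fekete}
We have $m_{a+b}\le m_am_b$ for all $a,b\ge1$. Consequently, $m_n$ is nonincreasing and at most $1$, and the limit
\[\kappa=\lim_{n\to\infty}m_n^{1/n}=\inf_{n\ge1}m_n^{1/n}\]
exists.
\end{prop}

\begin{proof}
Put a triangularizable matrix of order $a+b$ in triangular form, and split off its first $a$ rows and first $a$ columns. The two diagonal blocks are triangularizable, and the upper right block is zero. Hence $M_{a+b}\le\binom{a+b}a^22^{ab}M_aM_b$. This is the claimed inequality, since $\binom{a+b+1}2=\binom{a+1}2+\binom{b+1}2+ab$. The rest follows from $m_1=1$ and Fekete's lemma.
\end{proof}

\subsection{The upper bound for treewidth}
\label{upper}
\hspace*{\fill} \\
Fix a set $B$ of size $k$. Let $f_n$ and $t_n$ be the numbers of $B$-graphs and connected $B$-graphs on $[n]$, and let $F(x)$ and $T(x)$ be their exponential generating functions. Since gluing along a clique preserves the bound on treewidth, a $B$-graph is a set of connected $B$-graphs, so $F=e^T$. Every graph on $[n]$ of treewidth at most $k$, where $n\ge k$, becomes a $B'$-graph for some $k$-set $B'\subseteq[n]$ once the edges inside $B'$ are deleted. Therefore
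\begin{equation}
\label{gtof}
g_{n,k}\le\binom nk2^{\binom k2}f_{n-k}.
\end{equation}
The next lemma is our version of deleting the root of a tree.

\begin{lem}
\label{root}
Every connected $B$-graph $H$ on $V$ has a vertex $a\in V$ with the following property. For each component $C$ of $H[V]-a$, there is a vertex $d\in B$ with no neighbor in $C$ such that the edges of $H$ meeting $C$ form a connected $B'$-graph on $C$, where $B'=(B\setminus\{d\})\cup\{a\}$.
\end{lem}

\begin{proof}
Let $H^+$ be a $k$-tree on $B\cup V$ that contains $H$ and in which $B$ is a clique. Choose $a$ so that $B\cup\{a\}$ is a clique of $H^+$. If every vertex of this clique had a neighbor in $C$, then contracting $C$ would give a $K_{k+2}$ minor of $H^+$. So some $d\in B\cup\{a\}$ has no neighbor in $C$, and $d\ne a$ because $H[V]$ is connected. All neighbors of $C$ outside $C$ now lie in $B'$, which is a clique of $H^+$, and the lemma follows.
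\end{proof}

Recording $a$, its neighbors in $B$, and each component with its vertex $d$ gives $T\preceq2^kxe^{kT}$. This is the equation of the Cayley tree function, and it leads to the old bound $ek2^k$. It overcounts in two ways. First, a very small component misses many vertices of $B$, so it is counted about once for each of many choices of $d$. Second, a long run of deletions can usually be performed in many orders. We correct the first problem by treating single vertices separately, and the second by performing $b$ deletions at a time and forgetting their order.

Since $t_1=2^k$, the series
\[W(x)=k\big(T(x)-2^kx\big)\]
is $k$ times the generating function of the connected $B$-graphs of size at least $2$. For $1\le b\le k$, put $z=k2^kx$ and $y=2^{k+b+1}x$, and define
\[\Phi_b(x,w)=k2^{\binom b2}(e^y-1-y)+e^y\Big(m_b+\frac{b^2}k\Big)z^bw+e^y(z+\cdots+z^b)(e^w-1-w).\]
This is a power series in $x$ and $w$ with nonnegative coefficients.

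\begin{prop}
\label{ineq}
For $1\le b\le k$, we have $W(x)\preceq\Phi_b(x,W(x))$.
\end{prop}

\begin{proof}
Let $H$ be a connected $B$-graph on $V$ with $|V|\ge2$. Set $B_0=B$ and $C_0=V$, and proceed as follows for $j=1,2,\ldots$. Apply Lemma \ref{root} to the connected $B_{j-1}$-graph on $C_{j-1}$ to obtain a vertex $a_j$. Call a component of $H[C_{j-1}]-a_j$ \emph{large} if it has at least two vertices, and call the vertices of the other components \emph{loose}. If the number of large components is not $1$, stop. Otherwise, let $C_j$ be the large component, let $d_j\in B_{j-1}$ be the vertex that the lemma assigns to it, and let $B_j=(B_{j-1}\setminus\{d_j\})\cup\{a_j\}$. Stop if $j=b$, and continue if not.

Suppose that we stop at step $j$, and let $A=\{a_1,\ldots,a_j\}$. By induction, all neighbors of $C_i$ outside $C_i$ lie in $B_i$. It follows that the neighbors of $a_i$ in $B\cup\{a_1,\ldots,a_{i-1}\}$ lie in $B_{i-1}$, and that every loose vertex has all of its neighbors in $B\cup A$. Once $A$ is chosen, the loose vertices therefore contribute a factor of at most $\exp(2^{k+b}x)\preceq e^y$. In each of four cases, we list data that determine $H$ and bound their generating function.

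\emph{Case 1: there is no large component at step $j$.} Every vertex is loose or in $A$. If $|V|=n$, then there are at most $2^n$ choices for $A$, at most $2^{\binom b2}$ for the edges inside $A$, and at most $2^{(k+b)n}$ for the other edges. As $n\ge2$, this case contributes at most $2^{\binom b2}(e^y-1-y)$.

\emph{Case 2: there are at least two large components at step $j$.} Record the sequence $a_1,\ldots,a_j$, the vertices $d_1,\ldots,d_{j-1}$, and the neighbors of each $a_i$ in $B_{i-1}$. These data have generating function $k^{j-1}(2^kx)^j=z^j/k$. Each large component is specified by one of $k$ vertices $d$ and a connected $B'$-graph of size at least $2$, so it contributes $W$. Including the loose vertices and summing over $j$, this case contributes at most
\[\frac1ke^y(z+\cdots+z^b)(e^W-1-W).\]

\emph{Case 3: $C_b$ is defined and some $d_i$ lies in $A$.} There are at most $b^2k^{b-1}$ such sequences $d_1,\ldots,d_b$. Record this sequence, the sequence $a_1,\ldots,a_b$, the neighbors of each $a_i$ in $B_{i-1}$, the loose vertices, and the $B_b$-graph on $C_b$. This case contributes at most $(b^2/k)z^be^y\cdot W/k$.

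\emph{Case 4: $C_b$ is defined and $D=\{d_1,\ldots,d_b\}$ is a subset of $B$.} Here $|D|=b$ and $B_b=(B\setminus D)\cup A$, so $B_b$ depends only on the sets $A$ and $D$. The adjacency matrix between $D$ and $A$ is triangularizable, because $d_i$ has no neighbor in $C_i$, which contains $a_{i+1},\ldots,a_b$. Define the \emph{block} of $H$ to be the set $D$ together with the edges of $H[B\cup A]$. For a given set $A$, the number of possible blocks is at most
\begin{equation}
\label{blocks}
\binom kb2^{\binom b2+b(k-b)}M_b=k(k-1)\cdots(k-b+1)\,2^{bk}\,b!\,m_b\le b!\,m_b(k2^k)^b.
\end{equation}
The unordered set $A$ contributes $x^b/b!$. Recording also the loose vertices and the $B_b$-graph on $C_b$, this case contributes at most $m_bz^be^y\cdot W/k$.

The four contributions add up to a bound on $W/k$, and multiplying by $k$ gives the result.
\end{proof}

The rest of the argument is analytic.

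\begin{lem}
\label{radius}
Fix $\lambda>\kappa$. For all sufficiently large $k$, we have $F(x_0)\le2$ at $x_0=1/(\lambda k2^k)$.
\end{lem}

\begin{proof}
Fix $b$ with $m_b<\lambda^b$. At $x=x_0$, we have $z=1/\lambda$ and $y=2^{b+1}/(\lambda k)$. Thus, as $k\to\infty$ with $w$ fixed,
\[\Phi_b(x_0,w)\longrightarrow m_b\lambda^{-b}w+(\lambda^{-1}+\cdots+\lambda^{-b})(e^w-1-w).\]
Since $m_b\lambda^{-b}<1$, this limit is strictly less than $w$ for some $w\in(0,1/2)$. Fix such a $w$, and let $k$ be large enough that $\Phi_b(x_0,w)\le w$.

Let $W_n$ be the truncation of $W$ to degree at most $n$, so that $W_0=0$. Every term of $\Phi_b$ that involves $w$ is divisible by $x$, so Proposition \ref{ineq} gives $W_{n+1}\preceq\Phi_b(x,W_n)$. If $W_n(x_0)\le w$, then $W_{n+1}(x_0)\le\Phi_b(x_0,w)\le w$. By induction and monotone convergence, $W(x_0)\le w$. Hence $T(x_0)\le(\lambda^{-1}+1)/k$, and $F(x_0)=e^{T(x_0)}\le2$ for large $k$.
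\end{proof}

By \eqref{gtof} and Lemma \ref{radius}, we have $g_{n,k}\le2\frac{n!}{k!}2^{\binom k2}(\lambda k2^k)^{n-k}$ for large $k$ and all $n\ge k$. Almost the same bound holds for isomorphism classes.

\begin{prop}
\label{unlabeled}
Fix $\lambda>\kappa$. For all sufficiently large $k$ and all $n\ge k$,
\[u_{n,k}\le4\,\frac{2^{\binom k2}}{k!}(\lambda k2^k)^{n-k}.\]
\end{prop}

\begin{proof}
Let $\widetilde F$ and $\widetilde T$ be the ordinary generating functions of the isomorphism classes of $B$-graphs and of connected $B$-graphs, and let $\widetilde W=k(\widetilde T-2^kx)$. We repeat the four cases of Proposition \ref{ineq}, bounding every multiset by a sequence. The loose vertices now contribute at most $1/(1-y)$. Case 1 contributes at most $2^{\binom b2}y^2/(1-y)$, since there are no more isomorphism classes than labeled graphs. In Cases 2 and 3, the vertices $a_i$ are ordered, so their contribution is unchanged. The large components in Case 2 contribute at most $\widetilde W^2/(1-\widetilde W)$.

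In Case 4, we need one block from each orbit of the symmetric group of $A$ on the blocks counted in \eqref{blocks}. If the vertices of $A$ have distinct neighborhoods in $B\setminus D$, then the orbit has size $b!$. The edges between $A$ and $B\setminus D$ are unrestricted, so this fails for a proportion of at most $b^22^{b-k}$ of the blocks. Hence there are at most $m_b(1+b!\,b^22^{b-k})(k2^k)^b$ orbits. Altogether, $\widetilde W\preceq\widetilde\Phi_b(x,\widetilde W)$, where
\[\widetilde\Phi_b(x,w)=\frac1{1-y}\left(k2^{\binom b2}y^2+\Big(m_b(1+b!\,b^22^{b-k})+\frac{b^2}k\Big)z^bw+(z+\cdots+z^b)\frac{w^2}{1-w}\right).\]
For fixed $w\in(0,1/2)$, the value $\widetilde\Phi_b(x_0,w)$ tends to $m_b\lambda^{-b}w+(\lambda^{-1}+\cdots+\lambda^{-b})w^2/(1-w)$ as $k\to\infty$. The induction in Lemma \ref{radius} therefore gives $\widetilde T(x_0)\le(\lambda^{-1}+1)/k$ for large $k$, and so $\widetilde F(x_0)\le1/(1-\widetilde T(x_0))\le2$.

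Thus there are at most $2(\lambda k2^k)^{n-k}$ isomorphism classes of $B$-graphs of size $n-k$. Up to isomorphism, every graph counted by $u_{n,k}$ is the union of a representative of one of these classes and a graph on $B$ taken from a fixed list of representatives of the unlabeled graphs on $k$ vertices. This list has $(1+o(1))2^{\binom k2}/k!$ members \cite{HP}, which finishes the proof.
\end{proof}

\begin{rem}
\label{branch}
The constant term of $\Phi_b(x_0,\cdot)$ tends to $0$ as $k\to\infty$, whereas the inequality $T\preceq2^kxe^{kT}$ has a constant term of order $1$ on the same scale. For this reason the nonlinear term, which accounts for branching, has no effect on the limiting radius of convergence. This explains why a construction with no branching can match our upper bound.
\end{rem}

\subsection{The lower bound for pathwidth}
\label{lower}
\hspace*{\fill} \\
It is easy to count sweeps, so our task is to recover a sweep from its graph. We begin with a simple way to do this, which loses only a constant factor per vertex.

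\begin{proof}[Proof of Theorem \ref{uniform}]
Let $N=n-k$ and $E=\binom k2+kN=kn-k(k+1)/2$. A $k$-tree on $[n]$ has $E$ edges, so the formula of \cite{BP,Mo} gives
\[g_{n,k}\le\binom nk(kN+1)^{N-2}2^E\le2^n(kn)^N2^E.\]
The first inequality yields $\gamma_k\le ek2^k$. The second yields the stated upper bound on $g_{n,k}$, since $(kn)^{-k}\le k^{-2k}$.

For the lower bound, suppose first that $N\ge2$, and let $L=N-2$. Put any graph on $B_0=[k]$, and choose a sequence $a_1,\ldots,a_L$ of distinct vertices outside $B_0$. For $1\le i\le L$, choose $d_i\in B_{i-1}$ with $d_i\ne a_{i-1}$ if $i>1$, and set $B_i=(B_{i-1}\setminus\{d_i\})\cup\{a_i\}$. Note that $d_{i+1}\in B_{i-1}$ for $i<L$. Join $a_i$ to any subset of $B_{i-1}$ that contains $d_i$ and, if $i<L$, also $d_{i+1}$. Finally, join each of the two unused vertices to all of $B_L$. Letting each of these two depart as soon as it arrives, we obtain a sweep.

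The graph determines all of these choices. Indeed, suppose that $a_1,\ldots,a_{i-1}$ and $B_{i-1}$ are known, and call the vertices outside $B_0\cup\{a_1,\ldots,a_{i-1}\}$ \emph{new}. The only new neighbor of $d_i$ is $a_i$. Any other vertex of $B_{i-1}$ either lies in $B_L$, and is adjacent to both unused vertices, or equals $d_j$ for some $j>i$, and is adjacent to $a_{j-1}$ and $a_j$. In both cases it has at least two new neighbors. This identifies $d_i$ and $a_i$. Hence
\[p_{n,k}\ge\frac{N!}2\,2^{\binom k2}\big((k-1)2^{k-2}\big)^{N-2},\]
which gives $\gamma_k\ge(k-1)2^{k-2}$. Since $(k-1)2^{k-2}\ge k2^k/8$ and $k^24^k\le16^k$, it also gives $p_{n,k}\ge N!\,k^N2^E16^{-n}$. This last inequality holds for $N\le1$ as well, because then $p_{n,k}=2^E$. The theorem now follows from $N!\ge n!/(2^nk!)\ge(n/(2e))^nk^{-k}$.
\end{proof}

To reach the sharp constant, we move $b$ vertices at a time and recover only the sets that arrive and depart. A few rows of each matrix will suffice to locate these sets.

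\begin{defn}
\label{anchor}
Let $s=\lceil\log_2(4b)\rceil$. A triangularizable $b\times b$ matrix is \emph{anchored} if it has no zero row and some $s$ of its rows together have a $1$ in every column. Let $M_b^*$ be the number of anchored matrices, and let $m_b^*=M_b^*/\big((b!)^22^{\binom{b+1}2}\big)$.
\end{defn}

Being anchored is invariant under permutations of the rows and of the columns.

\begin{lem}
\label{anchored}
If $b>2s$, then $m_b^*\ge m_be^{-O(\log^2b)}$.
\end{lem}

\begin{proof}
Let $c=b-2s$, and consider the matrices
\[\begin{pmatrix}I&0&0\\Y&X&0\\J&Z&I\end{pmatrix}.\]
Here $I$ and $J$ are the $s\times s$ identity and all-ones matrices, $X$ is a triangularizable $c\times c$ matrix, $Y$ has no zero row, and $Z$ has no zero column. Each such matrix is anchored by its last $s$ rows. Since $2^s\ge4b$,
\[M_b^*\ge M_c(2^s-1)^{2c}\ge\tfrac12M_c2^{2sc}.\]
Using $b!\le b^{2s}c!$ and $\binom{b+1}2=\binom{c+1}2+2sc+\binom{2s+1}2$, we obtain $m_b^*\ge\frac12b^{-4s}2^{-\binom{2s+1}2}m_c$. Finally, $m_c\ge m_b$ by Proposition \ref{fekete}.
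\end{proof}

\begin{prop}
\label{sharp}
For all sufficiently large $k$ and all $n\ge2k$,
\[p_{n,k}\ge\frac{n!}{k!}\,2^{\binom k2}\left(\kappa k2^ke^{-O(\log^2k/\sqrt k)}\right)^{n-k}.\]
\end{prop}

\begin{proof}
Let $b=\lfloor\sqrt k\rfloor$, write $n-k=qb+r$ with $0\le r<b$, and let $n'=n-r$. A \emph{scheme} consists of the following three items. The first is an ordered partition $B_0,A_1,\ldots,A_q$ of $[n']$ with $|B_0|=k$ and $|A_i|=b$. The second is a sequence of sets $D_i\subseteq B_{i-1}$ of size $b$ for $1\le i\le q$, where $B_i=(B_{i-1}\setminus D_i)\cup A_i$. The third is a graph $G$ on $[n']$ such that
\begin{enumerate}
\item[(a)] every edge lies inside $B_0$, lies inside some $A_i$, or joins some $A_i$ to $B_{i-1}$;
\item[(b)] the adjacency matrix with rows $D_i$ and columns $A_i$ is anchored for each $i$;
\item[(c)] every vertex of $B_{i-1}\setminus D_i$ has a neighbor in $A_i$ for each $i$;
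\item[(d)] every vertex of $B_0\setminus D_1$ has a neighbor in $D_1$.
\end{enumerate}
For each $i$, order $D_i$ and $A_i$ so that the matrix in (b) is triangular. Letting the vertices arrive and depart in these orders gives a sweep of $G$ that ends with the set $B_q$.

We first count schemes. Let $\theta=(1-2^{-b})^{k-b}$, which is at least $1/2$ for large $k$. Conditions (b), (c), and (d) concern disjoint sets of pairs of vertices, so the number of schemes is
\[\frac{n'!}{k!}\,2^{\binom k2}\theta\left(\frac1{b!}\binom kb2^{\binom b2+b(k-b)}M_b^*\theta\right)^q\ge\frac{n'!}{2\,k!}\,2^{\binom k2}\left(\frac14m_b^*(k2^k)^b\right)^q.\]
Here we used the identity in \eqref{blocks} with $M_b^*$ in place of $M_b$, along with $k(k-1)\cdots(k-b+1)\ge k^b/2$, which holds because $b^2\le k$.

We next bound the number of schemes with a given graph $G$. There are at most $n^{2b}$ choices for $D_1$ and $A_1$. These determine $B_0$, since by (a) and (d) the set $B_0\cup A_1$ consists of $D_1$ and its neighbors. Now suppose that $L_{i-1}=B_0\cup A_1\cup\cdots\cup A_{i-1}$ is known, where $1\le i\le q$. By (b) and (c), every vertex of $B_{i-1}$ has a neighbor in $A_i$. By (a), no other vertex of $L_{i-1}$ has a neighbor outside $L_{i-1}$. So $B_{i-1}$ is determined. The neighbors of $D_i$ outside $L_{i-1}$ all lie in $A_i$, so (b) shows that $A_i$ is exactly the set of neighbors outside $L_{i-1}$ of some $s$ vertices of $B_{i-1}$. This leaves at most $k^s$ choices for $A_i$. At the end, $D_i=B_{i-1}\setminus B_i$ is known for $i<q$, and there are at most $n^b$ choices for $D_q$. Hence $G$ belongs to at most $n^{3b}k^{sq}$ schemes.

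For each graph $G$ that occurs, fix one of its schemes, and join each of the vertices $n'+1,\ldots,n$ to an arbitrary subset of $B_q$. This gives $2^{kr}$ graphs on $[n]$ that have a sweep, and each of them determines $G$. Therefore
\[p_{n,k}\ge2^{kr}\cdot\frac{n'!}{2\,k!}\,2^{\binom k2}\left(\frac14m_b^*(k2^k)^b\right)^qn^{-3b}k^{-sq}.\]
We have $n'!\ge n!\,n^{-b}$ and $2^{kr}\ge(\kappa k2^k)^rn^{-b}$. By Lemma \ref{anchored} and Proposition \ref{fekete}, we also have $m_b^*\ge\kappa^be^{-O(\log^2k)}$. Thus
\[p_{n,k}\ge\frac{n!}{k!}\,2^{\binom k2}(\kappa k2^k)^{n-k}e^{-O(q\log^2k+b\log n)}.\]
Finally, $q\le(n-k)/b$, and $n\ge2k$ implies that $\log n\le n\log(2k)/(2k)\le(n-k)\log(2k)/k$. The proposition follows.
\end{proof}

\subsection{Determining the constant}
\label{constant}
\hspace*{\fill} \\
It remains to locate $\kappa$. Each value of $M_n$ gives an upper bound, and acyclic digraphs give a lower bound. The link between acyclic digraphs and $0/1$ matrices that we use is classical; see \cite{MORSWW}.

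\begin{prop}
\label{numeric}
We have $0.336<\kappa<0.563$.
\end{prop}

\begin{proof}
View the zeros of a $3\times3$ matrix as a subgraph of $K_{3,3}$. The matrix is triangularizable exactly when this subgraph contains a path with three edges, that is, when it is not a forest of stars. The forests of stars in $K_{3,3}$ with $0,1,2,3,4$ edges number $1,9,36,48,9$, and there are none with more edges. So $M_3=512-103=409$, and $\kappa\le(409/2304)^{1/3}<0.563$.

Let $\alpha_n$ be the number of acyclic digraphs on $[n]$. If $X$ is the adjacency matrix of such a digraph and $P$ is a permutation matrix, then $P(I+X)$ is triangularizable. The only permutation matrix that is entrywise at most $P(I+X)$ is $P$, so the product determines $P$ and $X$. Hence $M_n\ge n!\,\alpha_n$. Robinson \cite{Ro} and Stanley \cite{St} showed that $\alpha_n$ is asymptotic to a positive constant times $n!\,2^{\binom n2}\rho^{-n}$, where $\rho=1.48807\ldots$ is the least positive zero of $\sum_{j\ge0}(-x)^j/\big(j!\,2^{\binom j2}\big)$. It follows that $\kappa\ge1/(2\rho)>0.336$.
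\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The bounds on $\kappa$ are Proposition \ref{numeric}, and the first inequality follows from Proposition \ref{sharp}. The second holds because treewidth is at most pathwidth, and the third holds because a graph has at most $n!$ labelings. For the last, apply Proposition \ref{unlabeled} with $\lambda=\kappa+\epsilon/2$. Since $n-k\ge k$, the factor $4$ is at most $((\kappa+\epsilon)/\lambda)^{n-k}$ for large $k$. Taking $n$th roots and letting $n\to\infty$ gives $\gamma_k\sim\kappa k2^k$.
\end{proof}

Anchored matrices also give a rate of convergence in Proposition \ref{fekete}.

\begin{prop}
\label{rate}
For all $b$ with $b>2\lceil\log_2(4b)\rceil$, we have
\[m_b^{1/b}e^{-O(\log^2b/b)}\le\kappa\le m_b^{1/b}.\]
In particular, $\kappa$ can be computed to any prescribed precision.
\end{prop}

\begin{proof}
Split $2b$ rows into ordered halves $D_1,D_2$, and split $2b$ columns into ordered halves $A_1,A_2$. Put anchored matrices on $D_1\times A_1$ and $D_2\times A_2$, zeros on $D_1\times A_2$, and arbitrary entries on $D_2\times A_1$. The result is triangularizable. The set $A_1$ is the union of the supports of some $s$ rows, and $D_1$ is then the set of rows supported in $A_1$. So each matrix arises at most $(2b)^s$ times, and
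\[M_{2b}\ge\binom{2b}b^22^{b^2}(M_b^*)^2(2b)^{-s}.\]
By Lemma \ref{anchored}, this gives $m_{2b}\ge m_b^2e^{-O(\log^2b)}$. Applying it to $b,2b,4b,\ldots$ yields
\[\log\kappa\ge\frac{\log m_b}b-\sum_{i\ge0}\frac{O(\log^2(2^ib))}{2^{i+1}b}=\frac{\log m_b}b-O\left(\frac{\log^2b}b\right).\]
The upper bound is Proposition \ref{fekete}.
\end{proof}

\section{Future Work}
\label{fut}

Theorem \ref{main} concerns large $k$ and does not identify $\gamma_k$ for any particular $k\ge3$. We describe some other matters that it leaves open.

\subsection{Sharper asymptotics}
\hspace*{\fill} \\
The algorithm in Proposition \ref{rate} is far too slow to produce digits of $\kappa$. Recognizing triangularizable matrices is NP-complete \cite{FRV}, so we do not expect them to have a simple canonical form.

\begin{quest}
What is the numerical value of $\kappa$? Is it determined by a zero of an explicit entire function, as the lower bound $1/(2\rho)$ is?
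\end{quest}

Our lower bound has relative error $O(\log^2k/\sqrt k)$, and we have not quantified the error in our upper bound. The loose vertices in Proposition \ref{ineq} have total weight of order $1/k$, which suggests the following.

\begin{conj}
There is a constant $\kappa'$ such that $\gamma_k=(\kappa k+\kappa'+o(1))2^k$ as $k\to\infty$.
\end{conj}

\subsection{The shape of a typical graph}
\hspace*{\fill} \\
Remark \ref{branch} says that branching does not affect the leading constant, but it does not say how rare branching is. Heuristically, a departure that occurs $j$ steps before the end of a branch can be confused with about $k2^{-j}$ others. Multiplying over $j\le\log_2k$, each long branch should cost a factor of $k^{\Theta(\log k)}$.

\begin{quest}
Fix a large $k$ and let $n\to\infty$. Does a uniformly random graph on $[n]$ of treewidth at most $k$ decompose into path-like pieces of typical length $k^{\Theta(\log k)}$, with small components attached to them?
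\end{quest}

Finally, our upper bound needed only the identity $F=e^T$ and a way to delete a root. It would be interesting to find the corresponding constants for other width parameters with a recursive structure, such as branchwidth and rank-width.

\end{document}
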